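\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\delta}

\begin{document}

\title[A short proof of effective equidistribution for affine lattices]{A short proof of effective equidistribution of expanding translates in the space of affine lattices}
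\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W.~Kim's theorem that expanding translates equidistribute at a polynomial rate in the space of affine lattices of any dimension $d\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Ratner's measure classification theorem \cite{Rat91} determines the limiting distribution of many families of unipotent orbits, but it gives no rate of convergence. Rates have long been available for horospherical orbits, where Margulis' thickening argument turns mixing into equidistribution.

The case relevant here is the following. Fix $m,n\ge1$, put $d=m+n$, and let $G=\SL_d(\bR)$, $\Gamma=\SL_d(\bZ)$ and $X=G/\Gamma$, with invariant probability measure $m_X$. Set
\[
a_t=\begin{pmatrix}e^{nt}\Id_m&0\\0&e^{-mt}\Id_n\end{pmatrix},\qquad
u(A)=\begin{pmatrix}\Id_m&A\\0&\Id_n\end{pmatrix},
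\]
and $H=\{u(A):A\in\Mat_{m,n}(\bR)\}$. Throughout, $V\subset H$ is a relatively compact neighborhood of the identity whose boundary is smooth, and the Haar measure $m_H$ is normalized by $m_H(V)=1$. We write $\|g\|$ for the largest absolute value of an entry of $g$ or $g^{-1}$, and $\cS$ for the Sobolev norm of \S\ref{sec:sobolev}.

\begin{thm}[Kleinbock--Margulis \cite{KM96,KM12}]\label{thm:X}
There are $\del_0,\kappa>0$, depending only on $d$, such that for all $t\ge0$, $g\in G$ and $\varphi\in C_c^\infty(X)$,
\[
\int_V\varphi(a_tug\Gamma)\,dm_H(u)=\int_X\varphi\,dm_X+O\big(\cS(\varphi)\|g\|^{\kappa}e^{-\del_0t}\big).
\]
\end{thm}

In the larger group $\SL_d(\bR)\ltimes\bR^d$ the subgroup $H$ is not horospherical, and thickening alone does not suffice. Str\"ombergsson \cite{Str15} proved the analogue of Theorem \ref{thm:X} for $d=2$ by means of Kloosterman sums. That method was developed further in \cite{BV16,SV20} and, for $d=3$, in \cite{Pri18}. Kim \cite{Kim24} settled all dimensions by adapting the strategy of Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM11} for random walks on the torus. His theorem is an input to recent limit theorems in inhomogeneous Diophantine approximation \cite{ADG26,Li26}, and we know of no other proof of it for general $d$. Our aim is to give a short one.

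\subsection{Main results}
Let $\hat G=G\ltimes\bR^d$ and $\hat\Gamma=\Gamma\ltimes\bZ^d$, and let $Y=\hat G/\hat\Gamma$, with invariant probability measure $m_Y$. Let $w(b)\in\hat G$ be the translation by $b$. For $g\in G$ and $b\in\bT^d=\bR^d/\bZ^d$ we write
\[
[g,b]=gw(b)\hat\Gamma\in Y.
\]
This point is the affine lattice $g(\bZ^d+b)$. A theorem of Shah \cite{Sha96}, which rests on Ratner's theorem, implies that $a_tV[g,b]$ equidistributes in $Y$ when $b\notin\bQ^d$. For rational $b$ the translates stay in a closed $G$-orbit, so a rate must depend on how well $b$ is approximated by rationals.

Call $b$ \emph{of type} $M\ge1$ if, for some $c>0$, we have $\|qb\|_\bZ>cq^{1-M}$ for every $q\in\bN$. Here $\|\cdot\|_\bZ$ is the distance to $\bZ^d$ in the supremum norm. For such $b$ the result reads as follows.

\begin{thm}\label{thm:dio}
There is $\del>0$, depending only on $d$, such that if $y=[g,b]$ with $b$ of type $M$, then for all $t\ge0$ and $f\in C_c^\infty(Y)$,
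\[
\int_Vf(a_tuy)\,dm_H(u)=\int_Yf\,dm_Y+O\big(\cS(f)e^{-\frac{\del t}{M+1}}\big).
\]
The implied constant is independent of $t$ and $f$.
\end{thm}

For arbitrary $b\in\bT^d$ and $T>0$ we use Kim's function
\[
\zeta(b,T)=\min\Big\{N\in\bN:\min_{1\le q\le N}\|qb\|_\bZ\le\frac{N^2}{T}\Big\}.
\]
It is non-decreasing in $T$, and $\zeta(b,T)\le\lceil T^{1/2}\rceil$.

\begin{thm}\label{thm:main}
There is $\del'\in(0,1)$, depending only on $d$, such that
\[
\int_Vf(a_tuy)\,dm_H(u)=\int_Yf\,dm_Y+O\big(\cS(f)\,\zeta(b,e^{nt})^{-\del'}\big)
\]
whenever $t\ge0$, $f\in C_c^\infty(Y)$ and $y=[g,b]$ with $\|g\|\le\zeta(b,e^{nt})^{\del'}$. The implied constant depends only on $d$ and $V$.
\end{thm}

Kim's main theorem \cite[Theorem 1.3]{Kim24} is this statement with $\zeta(b,e^{nt/2})$ in both places. It follows from Theorem \ref{thm:main} because $\zeta(b,e^{nt/2})\le\zeta(b,e^{nt})$. Theorem \ref{thm:dio}, which is \cite[Theorem 1.2]{Kim24}, follows as well. Indeed, for $b$ of type $M$ we have $\zeta(b,T)\ge(cT)^{1/(M+1)}$, so Theorem \ref{thm:main} applies for large $t$, and bounded $t$ is trivial. In Section \ref{sec:general} we deduce the version for general diagonal elements.

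Two standard results are used without proof: the existence of reduced bases of lattices, and exponential mixing on $X$. The second enters only through Theorem \ref{thm:X}, which we apply to the mean of $f$ over the fibers of $Y\to X$.

\subsection{Sketch of the proof of Theorem \ref{thm:main}}
Write
\[
P_tf(y)=\int_Vf(a_tuy)\,dm_H(u),
\]
and suppose that $f$ has mean zero on every fiber. For $t=s+\tau$ we have $P_tf\approx P_s(P_\tau f)$. So we must show that most of $a_sVy$ avoids the set where $P_\tau f$ is large.

The tool is a form of the large sieve (Proposition \ref{prop:sieve}). If a function on $\bT^d$ has Fourier coefficients $O(R^{-d})$, carried by frequencies $O(R)$, then by Parseval's identity it can be large at only boundedly many $R^{-1}$-separated points. A direct computation shows that averages over $a_tV$ are essentially of this kind, with $R=e^{nt}$. We apply this twice.
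\begin{enumerate}
\item (Proposition \ref{prop:large}) On a fixed fiber, $P_\tau f$ is small outside a few balls of radius $e^{-n\tau}$. Moreover, $P_\tau f$ is Lipschitz along \emph{all} of $G$, uniformly in $\tau$. Hence a few balls serve for all fibers over a large compact set.
\item (Proposition \ref{prop:low}) Suppose that the torus coordinate of $a_su[g,b]$ lies in one small ball for many $u$. Then an exponential integral over these $u$ is large at each of the multiples $b,2b,\dots,Jb$. Two multiples must therefore be $e^{-ns}$-close, so $b$ is close to a rational point with small denominator.
\end{enumerate}

The splitting of time and the opposition between concentration and the Diophantine condition come from \cite{BFLM11,Kim24}. The computation in Lemma \ref{lem:slab} is the one behind \cite[Proposition 3.3]{Kim24}, and Fourier expansion along the fibers is already used in \cite{Str15}. The simplification comes from studying the function $P_\tau f$ in place of the measures on the fibers, and from the use of multiples of $b$ in (2). Kim follows a $\Gamma$-valued cocycle, which is stable only on exponentially thin boxes in $X$, whereas $P_\tau f$ is stable on balls whose size does not depend on $\tau$. As a result we need no fundamental domain, no partition of unity, no third time $t-2s$ and no intersections of tubes, and all pairs $(m,n)$ are treated alike. Proposition \ref{prop:sieve} replaces both the quantitative Wiener lemma of \cite{BFLM11} and the effective Weyl criterion.

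\section{Preliminaries}

Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ depend only on $d$ and $V$, as do the small constants $c,c'$. All exponents depend only on $d$. We identify $H$ with $\Mat_{m,n}(\bR)$ and write $du$ or $dA$ for $dm_H$.

\subsection{Norms and reduced bases}
Vectors carry the supremum norm $\|\cdot\|$, and $|h|$ is the largest absolute value of an entry of a matrix $h$. The automorphism $g\mapsto g^*=(g^{tr})^{-1}$ of $G$ preserves $\Gamma$ and $\|\cdot\|$. We have $\|g\|\ge1/d$ and $\|g^{\pm1}v\|\le d\|g\|\|v\|$. For $h\in G$, $v\in\bR^d$ and $\gamma\in\Gamma$,
\begin{equation}\label{eq:coords}
h[g,b]=[hg,b],\qquad w(v)[g,b]=[g,b+g^{-1}v],\qquad[g,b]=[g\gamma^{-1},\gamma b].
\end{equation}

\begin{lem}\label{lem:reduce}
Let $h\in G$ and $r>0$. If one of the lattices $h\bZ^d$, $h^*\bZ^d$ has no nonzero vector of norm at most $r$, then $\|h\gamma^{-1}\|\ll r^{1-d}$ for some $\gamma\in\Gamma$.
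\end{lem}

\begin{proof}
Applying $*$ if necessary, we may assume that the lattice is $h\bZ^d$. Every unimodular lattice has a basis $v_1,\dots,v_d$ with $\prod_i\|v_i\|\ll1$ (Hermite, Minkowski; see \cite{Cas71}). After a change of sign, these vectors are the columns of some $h\gamma^{-1}$. Since $\|v_i\|>r$ for all $i$, we have $r\ll1$. The entries of $h\gamma^{-1}$ are $O(r^{1-d})$, and its cofactors are $O(r^{-1})$.
\end{proof}

\subsection{Sobolev norms}\label{sec:sobolev}
Fix a basis of the Lie algebra of $\hat G$ consisting of a basis of the Lie algebra of $G$ and the $d$ coordinate translations. Monomials $\cD$ in this basis act on $C^\infty(Y)$ as differential operators. Put
\[
\|f\|_{C^j}=\max_{\deg\cD\le j}\|\cD f\|_\infty,\qquad\|f\|_{j,2}=\sum_{\deg\cD\le j}\|\cD f\|_{L^2}.
\]
We regard functions on $X$ as functions on $Y$. Exponential mixing on $X$ (\cite[Corollary 3.5]{KM99}, see also \cite[Theorem 2.1]{KM12}) states that there are $l\in\bN$ and $\beta>0$ such that
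\begin{equation}\label{eq:mixing}
\int_X\varphi(a_tx)\psi(x)\,dm_X(x)=\int_X\varphi\,dm_X\int_X\psi\,dm_X+O\big(\|\varphi\|_{l,2}\|\psi\|_{l,2}e^{-\beta t}\big)
\end{equation}
for all $\varphi,\psi\in C_c^\infty(X)$ and $t\ge0$. We take
\[
\cS(f)=\|f\|_{C^{d+2}}+\|f\|_{l,2}.
\]
The weighted Sobolev norm of large degree used in \cite[\S2.3]{Kim24} dominates both terms, so our theorems also hold with that norm.

The fiber mean of $f\in C_c^\infty(Y)$ is $\overline f(g\Gamma)=\int_{\bT^d}f([g,z])\,dz$. It belongs to $C_c^\infty(X)$ and has the same integral as $f$. Taking the fiber mean commutes with derivatives along $G$, and translations act trivially on functions on $X$. Hence $\cS(\overline f)\le\cS(f)$.

\subsection{The horospherical averages}
The smoothness of $\partial V$ is used only through the fact that, for $\eps\ll1$, the $\eps$-neighborhood of $V$ has measure $1+O(\eps)$.

\begin{lem}\label{lem:split}
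For $s,\tau\ge0$ and $f\in C_c^\infty(Y)$ we have $P_{s+\tau}f=P_s(P_\tau f)+O(\|f\|_\infty e^{-ds})$.
\end{lem}

\begin{proof}
Since $a_\tau u(B)a_su(A)=a_{s+\tau}u(A+e^{-ds}B)$,
\[
P_s(P_\tau f)(y)=\int_V\int_{V+e^{-ds}B}f(a_{s+\tau}u(A)y)\,dA\,dB.
\]
The inner domain differs from $V$ by a set of measure $O(e^{-ds})$.
\end{proof}

The next lemma is the computation underlying the thickening argument; an infinitesimal version on $X$ appears in \cite[Lemma 3.4]{Edw26}. It holds equally well on $Y$, provided that we move only along $G$.

\begin{lem}\label{lem:lip}
For all $t\ge0$, $h\in G$, $y\in Y$ and $f\in C_c^\infty(Y)$,
\[
|P_tf(hy)-P_tf(y)|\ll|h-\Id|\,\|f\|_{C^1}.
\]
\end{lem}

\begin{proof}
We may assume that $\|f\|_{C^1}=1$ and that $\eps=|h-\Id|$ is small. Write $h$ in blocks $h_{ij}$. For $A$ in a fixed ball containing $V$ we have $u(A)h=p(A)u(\Psi(A))$, where
\[
\Psi(A)=(h_{11}+Ah_{21})^{-1}(h_{12}+Ah_{22}),\quad
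p(A)=\begin{pmatrix}h_{11}+Ah_{21}&0\\h_{21}&h_{22}-h_{21}\Psi(A)\end{pmatrix}.
\]
Here $p(A)=\Id+O(\eps)$. Conjugation by $a_t$ only multiplies the lower left block by $e^{-dt}$, so $a_tp(A)a_{-t}=\Id+O(\eps)$ as well. Therefore
\[
P_tf(hy)=\int_Vf\big(a_tu(\Psi(A))y\big)\,dA+O(\eps).
\]
On the ball, $\Psi$ is $O(\eps)$-close to the identity in $C^1$, so it is injective with Jacobian $1+O(\eps)$. The set $\Psi(V)$ has measure $1+O(\eps)$ and lies in the $O(\eps)$-neighborhood of $V$. It thus differs from $V$ by a set of measure $O(\eps)$, and a change of variables finishes the proof.
\end{proof}

\subsection{Effective equidistribution in $X$}
We include the usual deduction of Theorem \ref{thm:X} from mixing, in order to exhibit the dependence on $g$.

\begin{proof}[Proof of Theorem \ref{thm:X}]
Put $D=l+d^2$, $\del_0=\beta/(D+1)$ and $r=c\|g\|^{-2}e^{-\del_0t}$. For small $c$, the map $h\mapsto hg\Gamma$ is injective on $\{|h-\Id|<r\}$: an equality $hg=h'g\gamma$ gives $|\gamma-\Id|\ll\|g\|^2r\le c$, so $\gamma=\Id$. Choose a smooth probability density $\psi$ on $X$, supported in the image of this map, with $\|\psi\|_{l,2}\ll r^{-D}$. The translates of $\psi$ by elements of $V$ satisfy the same bound. By Lemma \ref{lem:lip} and \eqref{eq:mixing},
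\begin{align*}
P_t\varphi(g\Gamma)&=\int_V\int_X\varphi(a_tx)\psi(u^{-1}x)\,dm_X(x)\,du+O(r\cS(\varphi))\\
&=\int_X\varphi\,dm_X+O\big(\cS(\varphi)(r+r^{-D}e^{-\beta t})\big).
\end{align*}
This is the theorem with $\kappa=2D$.
\end{proof}

\section{Fourier coefficients of expanding translates}

In this section $t\ge0$ and $g\in G$ are fixed, $R=e^{nt}$, and $k$ runs over $\bZ^d\setminus\{0\}$. Define
\[
\Phi_R(k)=R^{-m}\|k\|^{-n}\min\big\{1,(R/\|k\|)^{m+2}\big\}.
\]
There are $O(j^{d-1})$ vectors $k$ of norm $j$. Hence, for all $T>0$,
\begin{equation}\label{eq:sums}
\sum_{\|k\|\le T}\|k\|^{-n}\ll T^m,\qquad\sum_k\Phi_R(k)\ll1,\qquad\sum_k\|k\|\Phi_R(k)\ll R.
\end{equation}

\subsection{Short vectors of the dual lattice}

\begin{lem}\label{lem:slab}
For $r>0$, the set $E(k,r)=\{u\in V:\|(a_tug)^*k\|\le r\}$ is empty unless $\|k\|\ll\|g\|rR$, and
\begin{equation}\label{eq:slab}
m_H(E(k,r))\ll(\|g\|r)^nR^{-m}\|k\|^{-n}.
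\end{equation}
Consequently,
\begin{equation}\label{eq:majorant}
\int_V\big(1+\|(a_tug)^*k\|\big)^{-d-2}\,du\ll\|g\|^{d+2}\Phi_R(k).
\end{equation}
\end{lem}

\begin{proof}
Write $v=g^*k=(v_+,v_-)\in\bR^m\times\bR^n$, so that $\|k\|\ll\|g\|\|v\|$. The condition $u(A)\in E(k,r)$ says that $A\in V$ and
\[
\|v_+\|\le rR,\qquad\|v_--A^{tr}v_+\|\le re^{-mt}.
\]
Suppose that some $A$ satisfies it. Then $\|v\|\ll\|v_+\|+re^{-mt}\ll rR$, which is the first claim. Next we show that $m_H(E(k,r))\ll(re^{-mt}/\|v\|)^n$. If $\|v_+\|\le re^{-mt}$, then $\|v\|\ll re^{-mt}$ and the bound is trivial. Otherwise $\|v\|\ll\|v_+\|$, and each of the $n$ columns of $A$ lies in a bounded part of a slab of width $O(re^{-mt}/\|v\|)$. Since $e^{-mnt}=R^{-m}$, this proves \eqref{eq:slab}.

The integral in \eqref{eq:majorant} is $\ll\sum_{r=1,2,4,\dots}r^{-d-2}m_H(E(k,r))$, and only $r\gg\|k\|/(\|g\|R)$ contribute. By \eqref{eq:slab} the sum is
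\[
\ll\|g\|^nR^{-m}\|k\|^{-n}\min\big\{1,(\|g\|R/\|k\|)^{m+2}\big\}\ll\|g\|^{d+2}\Phi_R(k).\qedhere
\]
\end{proof}

For $L\ge1$, let $V_{t,L}$ be the set of $u\in V$ such that $\|a_tug\gamma^{-1}\|\le L$ for some $\gamma\in\Gamma$. For $u\in V_{t,L}$, let $\gamma_t(u)$ be the first such $\gamma$ in a fixed enumeration of $\Gamma$, and put $\xi_t(u)=a_tug\gamma_t(u)^{-1}$. These maps are measurable, and by \eqref{eq:coords},
\begin{equation}\label{eq:orbit}
a_tu[g,b]=[\xi_t(u),\gamma_t(u)b],\qquad\|\xi_t(u)\|\le L.
\end{equation}

\begin{lem}\label{lem:nondiv}
We have $m_H(V\setminus V_{t,L})\ll\|g\|^dL^{-1}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:reduce}, $V\setminus V_{t,L}\subset\bigcup_kE(k,r)$ for some $r\asymp L^{-1/(d-1)}$. By Lemma \ref{lem:slab} and \eqref{eq:sums}, this union has measure $\ll(\|g\|r)^nR^{-m}(\|g\|rR)^m=(\|g\|r)^d$.
\end{proof}

\subsection{A large sieve inequality}
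As in Gallagher's proof of the large sieve \cite{Gal67}, we compare values at separated points with integrals over disjoint neighborhoods. Points of $\bT^d$ are \emph{$\rho$-separated} if their mutual distances are at least $\rho$.

\begin{prop}\label{prop:sieve}
Let $F\in C(\bT^d)$ satisfy $\widehat F(0)=0$ and $|\widehat F(k)|\le B\Phi_R(k)$ for all $k\ne0$. If $|F|\ge\eta>0$ at $J$ points which are $R^{-1}$-separated, then $J\ll(B/\eta)^{3d}$.
\end{prop}

\begin{proof}
We may assume that $B=1$ and $J\ge1$. Then $\eta\le\|F\|_\infty\ll1$ by \eqref{eq:sums}. Let $F_0$ be obtained from $F$ by deleting the frequencies with $\|k\|\le c\eta R$. By \eqref{eq:sums} we have $\|F-F_0\|_\infty\ll(c\eta)^m$, so $\|F-F_0\|_\infty\le\eta/2$ for small $c$. Also by \eqref{eq:sums}, $F_0$ has Lipschitz constant $O(R)$. For small $c'$, the balls of radius $c'\eta/R$ about the $J$ points are therefore disjoint, and $|F_0|\ge\eta/4$ on them. Parseval's identity gives
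\[
J\eta^{d+2}R^{-d}\ll\int_{\bT^d}|F_0|^2\le\max_{\|k\|>c\eta R}\Phi_R(k)\cdot\sum_k\Phi_R(k)\ll\eta^{-n}R^{-d}.
\]
It remains to note that $d+n+2\le3d$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Large values of $P_\tau f$ lie in few balls}
The number of balls in the next proposition does not depend on $\tau$.

\begin{prop}\label{prop:large}
Let $f\in C_c^\infty(Y)$ satisfy $\overline f=0$ and $\|f\|_{C^{d+2}}\le1$, and let $\tau\ge0$ and $L\ge1$. There is a union $Z\subset\bT^d$ of $O(L^{6d^2+9d})$ balls of radius $e^{-n\tau}$ such that
\[
|P_\tau f([\xi,z])|\ll L^{-1}\qquad\text{whenever }\|\xi\|\le L\text{ and }z\notin Z.
\]
\end{prop}

\begin{proof}
For $h\in G$, let $\widehat f(h,k)$ be the $k$-th Fourier coefficient of $z\mapsto f([h,z])$. By \eqref{eq:coords}, differentiating $f$ along the $j$-th coordinate translation multiplies this coefficient by $2\pi i(h^*k)_j$. Hence
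\[
\widehat f(h,0)=0,\qquad|\widehat f(h,k)|\ll(1+\|h^*k\|)^{-d-2}.
\]
Let $\|\xi\|\le L$ and $F_\xi(z)=P_\tau f([\xi,z])$. Then $\widehat{F_\xi}(k)=\int_V\widehat f(a_\tau u\xi,k)\,du$. This vanishes for $k=0$, and by \eqref{eq:majorant} it is $O(L^{d+2}\Phi_R(k))$ for $k\ne0$, where $R=e^{n\tau}$. By Proposition \ref{prop:sieve}, a maximal $R^{-1}$-separated subset of $\{|F_\xi|\ge L^{-1}\}$ has $O(L^{3d(d+3)})$ points. Let $Z_\xi$ be the union of the balls of radius $R^{-1}$ about them. Then $|F_\xi|<L^{-1}$ outside $Z_\xi$.

Choose a maximal $L^{-2}$-separated subset $\{\xi_i\}$ of $\{\xi\in G:\|\xi\|\le L\}$ with respect to $|\cdot|$. It has $O(L^{3d^2})$ elements. Put $Z=\bigcup_iZ_{\xi_i}$. If $\|\xi\|\le L$, then $|\xi-\xi_i|\le L^{-2}$ for some $i$, and so $|\xi\xi_i^{-1}-\Id|\ll L^{-1}$. Lemma \ref{lem:lip} now gives $F_\xi(z)=F_{\xi_i}(z)+O(L^{-1})$, which is $O(L^{-1})$ for $z\notin Z$.
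\end{proof}

\subsection{Low concentration from a Diophantine condition}

\begin{prop}\label{prop:low}
Let $s\ge0$, $L\ge1$, $\|g\|\le L$ and $J\in\bN$. Suppose that $\|qb\|_\bZ\ge e^{-ns}$ for $1\le q\le J$. Then for every $p\in\bT^d$, the set
\[
E=\Big\{u\in V_{s,L}:\|\gamma_s(u)b-p\|_\bZ\le\frac1{6J}\Big\}
\]
satisfies $m_H(E)\ll L^{2d+4}J^{-\frac1{3d}}$.
\end{prop}

\begin{proof}
We may assume that $m_H(E)>0$. Let $\be_1$ be the first standard basis vector, let $R=e^{ns}$, and define
\[
F(z)=\int_E\exp\big(2\pi i\,\be_1\cdot\gamma_s(u)z\big)\,du,\qquad z\in\bT^d.
\]
Then $\widehat F(k)$ is the measure of the set of $u\in E$ with $\gamma_s(u)^{tr}\be_1=k$. In particular $\widehat F(0)=0$. For $u$ in this set, the vector $(a_sug)^*k=\xi_s(u)^*\be_1$ has norm at most $L$. So \eqref{eq:majorant} gives
\[
|\widehat F(k)|\ll L^{d+2}\|g\|^{d+2}\Phi_R(k)\le L^{2d+4}\Phi_R(k).
\]

For $1\le j\le J$ and $u\in E$, the number $\be_1\cdot\gamma_s(u)jb$ is within $1/6$ of $j\,\be_1\cdot p$ modulo $1$. Since $\cos(\pi/3)=1/2$, it follows that
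\[
|F(jb)|\ge\tfrac12m_H(E)\qquad(1\le j\le J).
\]
The points $b,2b,\dots,Jb$ are $R^{-1}$-separated by hypothesis. Proposition \ref{prop:sieve} yields $J\ll(L^{2d+4}/m_H(E))^{3d}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The two propositions together handle functions with mean zero on the fibers.

\begin{prop}\label{prop:decay}
Let $f\in C_c^\infty(Y)$ with $\overline f=0$. For all $t\ge0$, $g\in G$ and $b\in\bT^d$,
\[
|P_tf([g,b])|\ll\|f\|_{C^{d+2}}\,\|g\|^d\,\zeta(b,e^{nt})^{-\frac1{40d^3}}.
\]
\end{prop}

\begin{proof}
Normalize $\|f\|_{C^{d+2}}=1$, and put $J=\zeta(b,e^{nt})-1$ and $L=J^{1/(40d^3)}$. We may assume that $J\ge6$ and $\|g\|\le L$, since otherwise the bound is trivial. By the definition of $\zeta$,
\[
\|qb\|_\bZ>J^2e^{-nt}\qquad(1\le q\le J),
\]
and in particular $e^{nt}>J^2$. Define $\tau$ by $e^{n\tau}=6J$, and let $s=t-\tau$. Then $e^{-ns}=6Je^{-nt}<6/J$, so $s>0$. Also $e^{-ns}\le J^2e^{-nt}$, so the hypothesis of Proposition \ref{prop:low} holds. By Lemma \ref{lem:split},
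\[
|P_tf([g,b])|\le\int_V|P_\tau f(a_su[g,b])|\,du+O(J^{-1}).
\]

Let $Z$ be given by Proposition \ref{prop:large}; its balls have radius $1/(6J)$. The integrand is at most $1$. By \eqref{eq:orbit}, it is $O(L^{-1})$ if $u\in V_{s,L}$ and $\gamma_s(u)b\notin Z$. We bound the measure of the remaining $u$ by Lemma \ref{lem:nondiv} and by Proposition \ref{prop:low}, applied to each ball of $Z$. This gives
\[
|P_tf([g,b])|\ll L^{-1}+\|g\|^dL^{-1}+L^{6d^2+9d}\cdot L^{2d+4}J^{-\frac1{3d}}.
\]
The last term is at most $L^{-1}$, because $J^{1/(3d)}\ge L^{13d^2}$ and $6d^2+11d+5\le13d^2$ for $d\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N=\zeta(b,e^{nt})$, so that $N\ll e^{dt}$. Apply Theorem \ref{thm:X} to $\overline f$ and Proposition \ref{prop:decay} to $f-\overline f$. We obtain
\[
\Big|P_tf([g,b])-\int_Yf\,dm_Y\Big|\ll\cS(f)\,\|g\|^{\kappa_1}N^{-\del_1},
\]
where $\kappa_1=\max\{\kappa,d\}$ and $\del_1=\min\{\del_0/d,\,1/(40d^3)\}$. The theorem follows with $\del'=\del_1/(\kappa_1+1)$.
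\end{proof}

\section{General diagonal subgroups}\label{sec:general}

The proof of the main theorem is complete. We now show that Kim's extension to other diagonal elements \cite[Theorem 5.2]{Kim24} can be deduced from it. Let $\mathfrak a^+$ consist of the $\bt\in\bR_{>0}^d$ with $t_1+\dots+t_m=t_{m+1}+\dots+t_d$, and write $|\bt|$ for this common value. Put
\[
a_\bt=\diag(e^{t_1},\dots,e^{t_m},e^{-t_{m+1}},\dots,e^{-t_d}),\qquad\lfloor\bt\rfloor=\min_it_i,
\]
and define $P_\bt$ like $P_t$, with $a_\bt$ in place of $a_t$.

\begin{thm}\label{thm:general}
There is $\del''>0$, depending only on $d$, such that
\[
P_\bt f([g,b])=\int_Yf\,dm_Y+O\big(\cS(f)\,\zeta(b,e^{\lfloor\bt\rfloor})^{-\del''}\big)
\]
whenever $\bt\in\mathfrak a^+$, $f\in C_c^\infty(Y)$ and $\|g\|\le\zeta(b,e^{\lfloor\bt\rfloor})^{\del''}$.
\end{thm}

We factor $a_\bt=a_\tau a_\bs$, following \cite{KM12}, and check that Theorem \ref{thm:main} applies at most points of $a_\bs V[g,b]$. A similar check is made in \cite{ADG26} with a height function. We use a variant of Lemma \ref{lem:slab}.

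\begin{lem}\label{lem:affine}
Let $\bs\in\mathfrak a^+$, $g\in G$ and $r>0$. Let $z\in\bT^d$ satisfy $z=0$ or $\|z\|_\bZ\ge e^{-\lfloor\bs\rfloor}$. The set of $u\in V$ for which $a_\bs ug(\bZ^d+z)$ contains a nonzero vector of norm at most $r$ has measure $O(\|g\|^dr)$.
\end{lem}

\begin{proof}
We may assume that $\|g\|r$ is small, and in particular that $r\le1$. Let $v=(v_+,v_-)\in g(\bZ^d+z)$ be nonzero, so that $\|v\|\gg\|g\|^{-1}e^{-\lfloor\bs\rfloor}$. Let $E_v$ be the set of $A\in V$ with $\|a_\bs u(A)v\|\le r$, that is,
\[
|(v_++Av_-)_i|\le re^{-s_i}\quad(i\le m),\qquad|(v_-)_j|\le re^{s_{m+j}}\quad(j\le n).
\]
We consider only those $v$ with $E_v\ne\emptyset$. For $A\in E_v$ we have $\|v_++Av_-\|\le\|v\|/2$, so $\|v\|\ll\|v_-\|$. The $i$-th row of $A$ therefore lies in a slab of width $O(re^{-s_i}/\|v\|)$, and
\[
m_H(E_v)\ll r^me^{-|\bs|}\|v\|^{-m}\ll(\|g\|r)^m.
\]
The vectors $v$ are $\lambda$-separated, where $\lambda=(d\|g\|)^{-1}\le1$. At most one has norm less than $\lambda/2$, and for it we use the second bound. For small $c$, the cubes of radius $c\lambda$ about the other $v$ are disjoint. Their points $x$ satisfy $\|x_+\|\ll\|x_-\|\asymp\|v\|$ and $x_-\in Q:=\prod_j[-2e^{s_{m+j}},2e^{s_{m+j}}]$. Summing over these $v$,
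\[
\sum_v\|v\|^{-m}\ll\lambda^{-d}\int_Q\int_{\|x_+\|\ll\|x_-\|}\|x_-\|^{-m}\,dx_+\,dx_-\ll\|g\|^de^{|\bs|}.
\]
The total measure is $\ll(\|g\|r)^m+\|g\|^dr^m\ll\|g\|^dr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Normalize $\cS(f)=1$ and put $J=\zeta(b,e^{\lfloor\bt\rfloor})-1$, which we may assume to be large. As before, $\|qb\|_\bZ>J^2e^{-\lfloor\bt\rfloor}$ for $1\le q\le J$, and $e^{\lfloor\bt\rfloor}>J^2$. Define $\tau$ and $\bs$ by $e^{d\tau}=J$ and $a_\bt=a_\tau a_\bs$. Then $e^{\lfloor\bs\rfloor}\ge e^{\lfloor\bt\rfloor}/J>J$. So $\bs\in\mathfrak a^+$, and $\|qb\|_\bZ\ge e^{-\lfloor\bs\rfloor}$ for $1\le q\le J$. Since $a_\bs^{-1}u(B)a_\bs=u(B')$ with $|B'|\le|B|/J$, the proof of Lemma \ref{lem:split} gives
\[
P_\bt f=P_\bs(P_\tau f)+O(J^{-1}).
\]

Let $K=J^{1/(5d)}$, so that $e^{n\tau}\ge K^5$. Discard those $u\in V$ for which $a_\bs ug\bZ^d$ has a nonzero vector of norm at most $K^{-\del'/d}$. Discard also those for which $a_\bs ug(\bZ^d+qb)$ has a vector of norm at most $dK^{-2}$ for some $1\le q\le K$. By Lemma \ref{lem:affine}, the discarded set has measure $O(\|g\|^dK^{-\del'/d})$.

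For any other $u$, Lemma \ref{lem:reduce} lets us write $a_\bs u[g,b]=[\xi,z]$ with $\xi=a_\bs ug\gamma^{-1}$, $z=\gamma b$ and, as $K$ is large, $\|\xi\|\le K^{\del'}\le K$. Since $\xi(\bZ^d+qz)=a_\bs ug(\bZ^d+qb)$, we have
\[
\|qz\|_\bZ>K^{-3}\ge K^2e^{-n\tau}\qquad(1\le q\le K).
\]
Thus $\zeta(z,e^{n\tau})>K$, and Theorem \ref{thm:main} gives $P_\tau f([\xi,z])=\int_Yf\,dm_Y+O(K^{-\del'})$. Integrating over $u$, we obtain
\[
P_\bt f([g,b])=\int_Yf\,dm_Y+O\big(\|g\|^dJ^{-\del'/(5d^2)}\big).
\]
The theorem follows with $\del''=\del'/(5d^2(d+1))$.
\end{proof}

\end{document}
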